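\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{cl}[thm]{Claim}
\newcommand{\M}{\mathcal{M}}

\title{The Popular Dimension of Matchings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of matchings is a popular winning set if no single matching beats it in a vote where each agent judges the set by its best match there. Connor, Langevin, Ndiaye, Totschnig, Vasishta and Vetta proved that every house allocation instance has a popular winning set of two matchings, computable in polynomial time, even when the agents are weighted and their preferences contain ties.

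We give a short proof of this theorem. The algorithm is serial dictatorship with every house duplicated, and the analysis consists of one counting argument and a summation by parts. The upper bound of $3$ for the marriage and roommates problems follows. The same counting argument also handles weighted agents under a matroid constraint.
\end{abstract}

\section{Introduction}

Suppose that a matching is to be chosen by a vote among the agents being matched. This question has been studied in three standard markets:
\begin{enumerate}
\item \emph{House allocation.} Agents rank houses, and the houses have no preferences.
\item \emph{Marriage.} The agents form two groups, and each ranks members of the other group.
\item \emph{Roommates.} The agents form one group and rank each other.
\end{enumerate}
A matching that loses no head-to-head vote is called \emph{popular}. The notion is due to G\"ardenfors~\cite{Gar75}. For house allocation it was studied by Abraham et al.~\cite{AIK07} and, with weighted agents, by Mestre~\cite{Mes14}.

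A popular matching may fail to exist. Following the Condorcet winning sets of Elkind et al.~\cite{ELS15}, Connor et al.~\cite{CLN25} therefore asked how many matchings are needed to withstand every rival together. Their main theorem is that the answer for house allocation is two. The purpose of this paper is to give a simpler proof of it.

\subsection{The Popular Matching Model}

A house allocation instance is a bipartite graph $G=(I\cup J,E)$ with agents $I=\{1,\dots,n\}$ and a set $J$ of $m$ houses. Agent $i$ has a weight $w(i)\ge 0$ and a weak order $\succeq_i$ on its set of neighbours $\Gamma(i)$, so ties are allowed. We write $M(i)$ for the match of $i$ in a matching $M$, with $M(i)=\emptyset$ if $i$ is unmatched. Every agent ranks $\emptyset$ strictly below all of its neighbours.

In the roommates problem $G$ is an arbitrary graph, and every vertex is an agent with a weight and a weak order on its neighbours. The marriage problem is the case where this graph is bipartite.

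\subsection{The Popular Dimension and Our Results}

An agent compares a set of matchings $\M$ with a matching $N$ by comparing its best match in $\M$ with $N(i)$. Let $\phi(\M,N)$ be the total weight of the agents who strictly prefer $\M$, and let $\phi(N,\M)$ be the total weight of those who strictly prefer $N$. The set $\M$ is a \emph{popular winning set} if $\phi(\M,N)\ge\phi(N,\M)$ for every matching $N$. The \emph{popular dimension} of a class of instances is the least $k$ such that each of them has a popular winning set of at most $k$ matchings.

Table~\ref{tab} lists what we prove. The first row is the main theorem of~\cite{CLN25}. Its proof is in Section~\ref{sec:house}, and the only outside fact it uses is that maximum-weight bipartite matching can be solved in polynomial time. The other two rows are short additions.

\begin{table}[h]
\centering
\caption{Bounds proved here, all with weights, with ties, and in polynomial time}\label{tab}
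\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Problem} & \textbf{Popular dimension} & \textbf{Earlier proofs}\\
\midrule
House allocation & $2$ (Thm.~\ref{thm:house}) & \cite{CLN25}; unweighted in \cite{KMS26}\\
Marriage and roommates & at most $3$ (Thm.~\ref{thm:room}) & \cite{CLN25}\\
House allocation with a matroid & $2$ (Thm.~\ref{thm:matroid}) & unweighted in \cite{KMS26}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Discussion}

We know of two earlier proofs. Like ours, both allow two agents in each house.

Connor et al.~\cite{CLN25} work in rounds. Each round finds a maximal group of heavy agents who can all receive favourite houses, prunes that group, and removes the houses it fills. Their analysis uses an alternating-path argument, a backward induction over the rounds, and an inductive choice of the agents who outvote the rival.

Kavitha, Matuschke and Schmidt-Kraepelin~\cite{KMS26} independently found a simpler route for \emph{unweighted} agents. They show that every Pareto optimal pair of matchings is popular, even under matroid constraints and partial orders. They also note that, for weak orders, one maximum-weight matching computation finds such a pair. Their proof builds a branching on the agents, excludes cycles by an exchange argument, and counts the leaves.

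Our Claim~\ref{cl:count} is their statement for weak orders. We also share their starting observation that a house wanted by a dissenting agent must have two occupants. The new step is to move agents towards the rival matching, one at a time, \emph{before} counting. After these moves a single inequality finishes the proof, with or without ties, and no paths, cycles or branchings are needed.

To handle weights we use serial dictatorship with ties, a rule going back to Svensson~\cite{Sve94}; see also Krysta et al.~\cite{KMRZ14}. Ordering the agents by weight is as in~\cite{CLN25}. The outcome is Pareto optimal for every initial segment of this order, and the weighted vote is a non-negative combination of the unweighted votes of these segments.

\section{The House Allocation Problem}\label{sec:house}

\subsection{A Lower Bound on the Popular Dimension}

We recall the standard example showing that one matching is not enough.

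\begin{obs}[\cite{AIK07,CLN25}]\label{obs:lower}
Some instance with unit weights and strict preferences has no popular matching.
\end{obs}
\begin{proof}
Take three agents and two houses $x,y$, with every agent ranking $x$ above $y$. Any matching leaves some agent $c$ unmatched, and one of the other two agents, say $b$, does not hold $x$. The matching $\{bx,cy\}$ then wins two of the three votes.
\end{proof}

\subsection{An Upper Bound on the Popular Dimension}

An \emph{assignment} $A$ gives each agent $i$ an element $A(i)\in\Gamma(i)\cup\{\emptyset\}$, so that each house has at most two occupants. It is \emph{Pareto optimal} if no assignment makes some agent strictly better off and no agent worse off.

For $j\in\Gamma(i)$ let $r_i(j)=|\{j'\in\Gamma(i): j\succeq_i j'\}|$, and let $r_i(\emptyset)=0$. Thus $r_i$ takes values in $\{0,\dots,m\}$, and $j\succeq_i j'$ if and only if $r_i(j)\ge r_i(j')$.

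\begin{algorithm}[h]
Number the agents so that $w(1)\ge\dots\ge w(n)$.\\
Find an assignment $A$ of maximum value $\sum_{i=1}^n r_i(A(i))\,(m+1)^{n-i}$.\\
Split $A$ into matchings $M_1,M_2$, separating the two occupants of each full house.\\
Output $\M=\{M_1,M_2\}$.
\caption{A popular winning set of two matchings}\label{alg}
\end{algorithm}

Line 2 is a maximum-weight bipartite matching problem with two copies of each house. The edge values have $O(n\log(m+1))$ bits, so the algorithm runs in polynomial time~\cite{Kuh55}. The best match of agent $i$ in $\M$ is $A(i)$. We need two claims.

\begin{cl}\label{cl:prefix}
For each $t$, the restriction of $A$ to agents $1,\dots,t$ is Pareto optimal in the instance containing only these agents.
\end{cl}
\begin{proof}
The value of $A$ is the number with digits $r_1(A(1)),\dots,r_n(A(n))$ in base $m+1$. Take a Pareto improvement for the first $t$ agents and leave the other agents unmatched. This raises one of the first $t$ digits and lowers none of them, so it increases the value, a contradiction.
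\end{proof}

The second claim holds in every instance and does not involve the weights.

\begin{cl}\label{cl:count}
Let $A$ be a Pareto optimal assignment and let $N$ be a matching. Then at least as many agents strictly prefer $A$ to $N$ as strictly prefer $N$ to $A$.
\end{cl}
\begin{proof}
Let $L$ be the set of agents who strictly prefer $A$. We modify $A$ step by step, calling agent $i$ \emph{settled} if its current match is $N(i)$. If $i\notin L$ is unsettled, then $N(i)$ is a house, since $\emptyset$ is ranked last. As long as some unsettled $i\notin L$ finds fewer than two occupants in $N(i)$, move $i$ there. Each agent moves at most once, so the process stops. Let $X$ be the set of agents outside $L$ who are still unsettled.

No move harms anyone. By Pareto optimality, then, no move helps anyone either. Hence every agent who strictly prefers $N$ has stayed in place and belongs to $X$.

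The houses $N(i)$ with $i\in X$ are distinct and full, so they have $2|X|$ occupants in total. These occupants are all unsettled, because the only agent who could be settled in $N(i)$ is $i$. Every unsettled agent lies in $X$ or in $L$. Therefore
\[
2|X|\le |X|+|L|,
\]
that is, $|X|\le|L|$.
\end{proof}

\begin{thm}\label{thm:house}
In the house allocation problem with weights and ties, Algorithm~\ref{alg} finds a popular winning set of at most two matchings in polynomial time. Hence, by Observation~\ref{obs:lower}, the popular dimension is exactly $2$, with or without weights and with or without ties.
\end{thm}
\begin{proof}
Fix a matching $N$. Let $v_i=1$ if $A(i)\succ_i N(i)$, let $v_i=-1$ if $N(i)\succ_i A(i)$, and let $v_i=0$ otherwise. By Claim~\ref{cl:prefix} we may apply Claim~\ref{cl:count} to the restrictions of $A$ and $N$ to the first $t$ agents. This gives $v_1+\dots+v_t\ge0$ for every $t$. Setting $w(n+1)=0$, we obtain
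\[
\phi(\M,N)-\phi(N,\M)=\sum_{i=1}^n w(i)\,v_i=\sum_{t=1}^n\bigl(w(t)-w(t+1)\bigr)(v_1+\dots+v_t)\ \ge\ 0.\qedhere
\]
\end{proof}

\section{The Marriage and Roommates Problems}

The bound of $3$ for these problems follows from Theorem~\ref{thm:house} by the reduction of~\cite{CLN25}, which we include for completeness. The remaining results of~\cite{CLN25} are the lower bounds for these two problems and the exact value for unweighted roommates with strict preferences. They have short proofs that do not use the main theorem, and we do not revisit them.

\begin{thm}\label{thm:room}
In the marriage and roommates problems with weights and ties, a popular winning set of at most three matchings can be found in polynomial time.
\end{thm}
\begin{proof}
Create one house for each agent, and let each agent rank the houses of its neighbours as it ranks those neighbours. Compute $A$ as in Algorithm~\ref{alg}, and draw an arc from $i$ to $j$ whenever $i$ receives the house of $j$. Out-degrees are at most $1$ and in-degrees are at most $2$.

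Every non-empty set $F$ of these arcs contains an arc that meets at most two other arcs of $F$. Indeed, if the tail of some arc of $F$ is entered by no arc of $F$, then that arc meets others only at its head. Otherwise each of the $|F|$ distinct tails is entered by an arc of $F$, hence by exactly one, and $F$ is a disjoint union of cycles. So we can delete such arcs one at a time, and then colour them greedily in reverse order with three colours so that arcs that meet get different colours. The colour classes form a set $\M$ of at most three matchings of $G$.

Each agent $i$ likes its best match in $\M$ at least as much as $A(i)$. A matching $N$ of $G$ gives a matching of the house allocation instance, in which $i$ receives the house of $N(i)$. By Theorem~\ref{thm:house}, $A$ does not lose the vote against this matching. Thus $\M$ does not lose against $N$.
\end{proof}

\section{The House Allocation Problem with a Matroid Constraint}

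Suppose now, as in~\cite{KMS26}, that a matroid on $J$ is given by an independence oracle. A matching is \emph{feasible} if the houses it uses form an independent set. Our argument carries over, with the augmentation axiom in place of the count of occupants. Taking $k=2$ below gives popular dimension $2$ for weighted agents.

\begin{thm}\label{thm:matroid}
Fix $k\ge2$. With weights and ties allowed, one can find in polynomial time a set $\M$ of at most $k$ feasible matchings such that $\phi(\M,N)\ge(k-1)\,\phi(N,\M)$ for every feasible matching $N$.
\end{thm}
\begin{proof}
Redefine an assignment to be a tuple $(M_1,\dots,M_k)$ of feasible matchings in which each agent is matched at most once overall. These are the common independent sets of two matroids on $E\times\{1,\dots,k\}$. The first allows one element per agent. The second requires the edges with each label to use distinct houses that form an independent set. A maximum-weight common independent set of two matroids can be found in polynomial time~\cite{Fra81}, so we can carry out line 2 of Algorithm~\ref{alg}. Let $\M$ consist of the resulting matchings. Claim~\ref{cl:prefix} holds as before, since unmatching agents preserves feasibility.

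Now repeat the proof of Claim~\ref{cl:count}, writing $H_c$ for the set of houses currently used by $M_c$. If $i\notin L$ is unsettled and adding $N(i)$ to some $H_c$ gives a larger independent set, delete the current edge of $i$ (if any) and match $i$ to $N(i)$ in $M_c$. When no such move remains, $X$ again contains every agent who strictly prefers $N$.

Let $S_c\subseteq H_c$ be the houses held in $M_c$ by settled agents. The sets $S_c$ and $\{N(i):i\in X\}$ are disjoint subsets of the houses used by $N$, so their union is independent. No element of this union extends $H_c$ to a larger independent set, so $|H_c|\ge|S_c|+|X|$ by the augmentation axiom. Thus each $M_c$ matches at least $|X|$ unsettled agents. Summing over $c$ gives $k|X|\le|X|+|L|$, that is, $(k-1)|X|\le|L|$.

Finally, repeat the proof of Theorem~\ref{thm:house} with $v_i=-(k-1)$ for the agents who strictly prefer $N$.
\end{proof}

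\section{Conclusion}

In house allocation, letting the agents choose in order of weight from two copies of each house produces a popular winning set. Ties are handled by moving agents towards the rival matching before counting, and weights by summing over initial segments. Our argument does not settle the question raised in~\cite{CLN25} of whether the popular dimension of the marriage and roommates problems, with weights or ties, is $2$ or $3$.

\end{document}
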